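\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\wh}{\widehat}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Short proofs in the geometry of conic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Neusser recently interpreted the cubic torsion of a characteristic
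conic connection as the obstruction to descending a split quaternionic structure
to the space of curves. We first derive this theorem from a normal form for a
second order linear ODE. The Jacobi equation then expresses the cubic torsion
through torsion and curvature, for any isotrivial cone structure.

We then turn to their theorem on cone structures of subadjoint type different
from $B_3$: a characteristic conic connection comes from a torsion-free
connection and has vanishing cubic torsion, although the structure need not be
flat. We replace Kostant's theorem and the case-by-case study of highest weight
vectors by the vanishing of one cohomology group, the description of the
curvature module by the Bianchi identity, and the classification of holonomies
by an explicit coframe.
\end{abstract}
\maketitle

\section{Introduction}
A cone structure singles out a submanifold of directions at each point of a
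complex manifold, and a conic connection provides one unparametrized curve in
each of these directions. The null geodesics of a conformal structure are the
classical example. Minimal rational curves on uniruled projective manifolds give
many more. Hwang and Neusser \cite{HN} studied two invariants of a conic
connection, the characteristic torsion and, when this vanishes, the cubic
torsion.

This article gives new proofs of the main results of \v Cap and Neusser
\cite{CN} on these invariants. Their Theorem 2.21 says what the vanishing of the
cubic torsion means geometrically. Their Theorems 4.13 and 4.14, to which the
rest of \cite{CN} leads, settle the case of cone structures modeled on
subadjoint varieties. These are Theorems \ref{thm-descent}, \ref{thm-main} and
\ref{thm-cubic} below. No result of \cite{CN} enters the proofs. Apart from the
basic definitions of \cite{HN} and standard facts on root systems and contact
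gradings, our only tool is the Bott--Borel--Weil theorem.

Section 2 deals with the geometric interpretation. In a suitable frame of the
vertical bundle, the split quaternionic structure is constant and the cubic
torsion is the trace-free part of the coefficient in an equation $v''=vK$. The
theorem then amounts to one commutator of $2\times2$ block matrices. Such
normal frames are well known, see \'Alvarez Paiva--Dur\'an \cite{AD} for curves
in Grassmannians and Jakubczyk--Kry\'nski \cite{JK} for a vector field paired
with a distribution. For path geometries, the resulting Segre structure is
studied by Grossman \cite{Gr}.

In Section 3 we compute $K$ for the geodesics of a connection on an isotrivial
cone structure. This recovers the criterion of Hwang and Li \cite{HL} for the
characteristic torsion. It also gives Corollary 3.8 and Theorem 3.9 of \cite{CN}
without the assumption that the model fiber is homogeneous.

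Section 4 contains the main simplification. By \cite{HL}, the passage from a
characteristic conic connection to a torsion-free connection rests on showing
that a certain space $\Xi_Z$ of torsion tensors lies in the image of the Spencer
map. For subadjoint varieties, \cite{CN} proves this from a decomposition of the
space of torsions due to \v Cap and Sala\v c \cite{CS}, Kostant's theorem, and a
table of highest weight vectors in $\Lambda^3_0W$. Liu \cite{Liu} has since
determined all flag varieties for which the inclusion holds, by treating the
steps of a filtration of $\Xi_Z$ with the help of the Gaussian map and of lines
on $Z$. We do not decompose or filter $\Xi_Z$. Instead we construct a preimage
of a given tensor by lifting one section of a vector bundle on $Z$. The
obstruction lies in $H^1(Z,\wh T\otimes\wh T(1))$, where $\wh T$ is the affine
tangent bundle, and this group vanishes by a single inequality for weights.
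Groups of a similar kind govern torsion and curvature in the twistor theory of
Merkulov \cite{Me}, see also \cite{MS}. Finally, we deduce the vanishing of the
cubic torsion directly from the Bianchi identity, and write down a non-flat
example of each type. These examples are a coordinate version of the contact
reduction of Cahen and Schwachh\"ofer \cite{CaS}.

\section{The cubic torsion}
All manifolds, bundles and maps are holomorphic.

\subsection{Cone structures and conic connections}
For a submanifold $Z\subset\bP W$, let $\wh Z\subset W$ be its affine cone. For
$0\neq z\in\wh Z$ we write $\wh T_z\subset W$ for the tangent space of $\wh Z$
at $z$.

Let $\cC\subset\bP TM$ be a \emph{cone structure}, that is, a closed submanifold
for which $p:\cC\to M$ is a surjective submersion. Let $\cV\subset T\cC$ be the
vertical bundle and $k\geq1$ its rank. Applying the above notation to the fibers
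of $\cC$, we define subbundles $T^{-1}\cC\subset T^{-2}\cC\subset T\cC$ whose
fibers at $[z]$ are the preimages of $\bC z$ and $\wh T_z$ under $Tp$. A
\emph{conic connection} is a line bundle $\cF$ with $T^{-1}\cC=\cF\oplus\cV$. It
is \emph{characteristic} if $[\cF,T^{-2}\cC]\subset T^{-2}\cC$.

Choose a local nowhere vanishing section $f$ of $\cF$. For a section $\xi$ of
$T\cC/\cF$ and a function $h$, put
\[
\xi':=[f,\xi]\bmod\cF,\qquad h':=dh(f).
\]
Along each leaf of $\cF$ this is a connection, the Bott connection. So $\cF$ is
characteristic if and only if $\cE:=T^{-2}\cC/\cF$ is stable under
$\xi\mapsto\xi'$. We assume this for the rest of the section.

View $\cV$ as a subbundle of $\cE$, with quotient map $q:\cE\to\cE/\cV$. Then
$v\mapsto q(v')$ is an isomorphism $\cV\to\cE/\cV$ \cite[Corollary 1.17]{HN}.
Indeed, on a fiber of $\cC$ the map $z:=Tp(f)$ is a local section of the affine
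cone, $Tp([v,f])$ is its derivative along $v$, and these derivatives span
$\wh T_z/\bC z$. Thus we can define $w(v)\in\cV$ by $q(w(v)')=\frac12q(v'')$,
and set
\begin{equation}\label{chi}
\tilde\chi(v):=-q\bigl((v'-\tfrac32w(v))''\bigr).
\end{equation}
This is tensorial in $v$. Its trace-free part with respect to the isomorphism
$\cV\cong\cE/\cV$ is, by definition, the value on $f$ of the \emph{cubic torsion}
$\chi_\cF$ \cite[Section 1.4]{HN}.

\subsection{Normal frames and the split quaternionic structure}
We write a local frame of $\cV$ as a row $v=(v_1,\dots,v_k)$. Then $(v,v')$ is a
frame of $\cE$, which identifies $\cE$ locally with $\bC^2\otimes\bC^k$. Call
$v$ \emph{normal} for $f$ if
\[
v''=vK
\]
for some $k\times k$ matrix $K$ of functions.

\begin{lem}\label{lem-normal}
Normal frames exist locally, and they have the following properties.
\begin{enumerate}
\item $\chi_\cF$ vanishes exactly where $K$ is a multiple of the identity.
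\item The subbundle $\cQ\subset\End(\cE)$ which is given by
$\mathfrak{sl}_2\otimes1$ in the frame $(v,v')$ depends neither on $v$ nor on
$f$.
\end{enumerate}
\end{lem}
\begin{proof}
For any frame we have $v''\equiv v'B$ modulo $\cV$ for some matrix $B$, and then
$(vg)''\equiv v'(Bg+2g')$. Solving $2g'=-Bg$ produces a normal frame. The same
formula shows that two normal frames for $f$ differ by a matrix $g$ with $g'=0$.

(1) For a normal frame, $w(v)=0$, so \eqref{chi} reads
$\tilde\chi(v)=-q(v''')=-q(v')K$.

(2) If $g'=0$, passing from $v$ to $vg$ changes $(v,v')$ by $1\otimes g$, which
preserves $\mathfrak{sl}_2\otimes1$. Now replace $f$ by $hf$. The derivative of
$h^{-1/2}v$ along $hf$ is $h^{1/2}v'-\frac12h^{-1/2}h'v$, and the derivative of
this has no $v'$-term. So $h^{-1/2}v$ is normal for $hf$. The new frame of $\cE$
differs from $(v,v')$ by a function with values in $\GL_2\otimes1$, which again
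preserves $\mathfrak{sl}_2\otimes1$.
\end{proof}

The bundle $\cQ$ is spanned by $I$, $J$ and $IJ$, where $I(v,v')=(v,-v')$ and
$J(v,v')=(v',v)$. It is the split quaternionic structure of \cite{CN}. Indeed,
the complement to $\cV$ used there is spanned by the sections $v'-w(v)$, and it
is identified with $\cV$ by $v\mapsto v'-w(v)$.

Let $N$ be a local leaf space of $\cF$. The pullback of $TN$ is $T\cC/\cF$, and
the pulled back sections are those with $\xi'=0$. Hence a subbundle of
$T\cC/\cF$, or of an associated tensor bundle, descends to $N$ if and only if it
is stable under the derivative. In particular, $\cE$ descends to a distribution
$\cD\subset TN$.

\begin{thm}\label{thm-descent}
For a characteristic conic connection $\cF$, the structure $\cQ$ descends to a
split quaternionic structure on $\cD$ if and only if $\chi_\cF=0$. In that case
$\cD$ carries a canonical Segre structure, and is locally the tensor product of
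bundles of ranks $2$ and $k$.
\end{thm}
\begin{proof}
For a normal frame we have $(v,v')'=(v,v')A$, where
\[
A=\begin{pmatrix}0&K\\1&0\end{pmatrix},\qquad\text{so that}\qquad
[A,I]=\begin{pmatrix}0&-2K\\2&0\end{pmatrix}.
\]
An endomorphism with constant matrix $B$ in this frame has derivative $[A,B]$.
So $\cQ$ descends if and only if $[A,\cQ]\subset\cQ$. If this holds, then
$[A,I]\in\cQ$ forces $K$ to be scalar. If $K$ is scalar, then $A\in\cQ$ and the
inclusion holds. Lemma \ref{lem-normal} (1) now gives the equivalence.

If $K$ is scalar, solve $B'=-AB$ with $B$ in $\GL_2\otimes1$. The frame
$(v,v')B$ descends and gives a local isomorphism $\cD\cong\bC^2\otimes\bC^k$ in
which the structure is $\mathfrak{sl}_2\otimes1$. Any two such isomorphisms
differ by a function with values in the normalizer of $\mathfrak{sl}_2\otimes1$,
which is $\GL_2\otimes\GL_k$. So the Segre cone of decomposable tensors is
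canonical, and so are the two factors up to twisting by a line bundle and its
dual.
\end{proof}

\section{Conic connections defined by geodesics}
Suppose that $\cC$ is \emph{$Z$-isotrivial}, meaning that each fiber is
projectively isomorphic to a fixed closed submanifold $Z\subset\bP W$. The
frames $W\to T_xM$ that map $\wh Z$ onto $\wh\cC_x$ form a $G$-structure. Here
$G\subset\GL(W)$ is the stabilizer of $\wh Z$, with Lie algebra
\begin{equation}\label{aut}
\g=\{A\in\End(W):Az\in\wh T_z\text{ for all }0\neq z\in\wh Z\}.
\end{equation}
We use these frames to view tensors on $M$ as tensors on $W$.

By a \emph{$G$-connection} we mean the linear connection $\nabla$ on $TM$
induced by a principal connection on the $G$-structure. Its parallel transport
preserves $\wh\cC$, so its geodesics tangent to $\cC$ define a conic connection
$\cF^\nabla$. Let $\tau$ and $R$ be the torsion and curvature of $\nabla$, and
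put
\[
\Xi_Z:=\{\phi\in\Lambda^2W^*\otimes W:
\phi(z,\wh T_z)\subset\wh T_z\text{ for all }0\neq z\in\wh Z\}.
\]
Since $R$ has values in $\g$, the formula $R_z(X):=R(z,X)z$ defines an
endomorphism of $\wh T_z/\bC z$. If $\tau$ has values in $\Xi_Z$, then so does
$\tau_z(X):=\tau(z,X)$. Dots will denote covariant derivatives along a geodesic.

\begin{thm}\label{thm-jacobi}
Let $\nabla$ be a $G$-connection for a $Z$-isotrivial cone structure.
\begin{enumerate}
\item $\cF^\nabla$ is characteristic if and only if $\tau$ has values in $\Xi_Z$.
\item In that case, along a geodesic with velocity $z\in\wh\cC$, the matrix $K$
represents the endomorphism $R_z+\frac12\dot\tau_z+\frac14\tau_z^2$.
\end{enumerate}
In particular, if $\tau(z,\wh T_z)\subset\bC z$ for all $z$, then the cubic
torsion vanishes if and only if every $R_z$ is a multiple of the identity.
\end{thm}
\begin{proof}
Fix a geodesic $c(t)$ with velocity $z(t)\in\wh\cC$, and choose $f$ to be $d/dt$
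on the leaf $[z(t)]$. The spaces $\bC z$ and $\wh T_z$ are parallel along $c$. A
tangent vector to $\cC$ at $[z]$ is represented by a curve $z_s$ in $\wh\cC$
through $z$. Let $X$ be the velocity of its foot point and
$Y=\nabla_sz_s\in\wh T_z$, both at $s=0$. Along the leaf, the pair $(X,Y)$
identifies $T\cC/\cF^\nabla$ with $TM/\bC z\oplus\wh T_z/\bC z$. The subbundle
$\cV$ is given by $X=0$, and $\cE$ by $X\in\wh T_z/\bC z$.

The parallel sections of the Bott connection are the variation fields of
families of leaves. These come from families $c_s(t)$ of geodesics tangent to
$\cC$, for which $X=\partial_sc$ and $Y=\nabla_s\partial_tc$. By the definitions
of torsion and curvature, $Y=\dot X-\tau(z,X)$ and $\dot Y=R(z,X)z$. A connection
along a curve is determined by its parallel sections, so
\[
(X,Y)'=\bigl(\dot X-\tau(z,X)-Y,\ \dot Y-R(z,X)z\bigr).
\]
Thus $\cE$ is stable if and only if $\tau(z,\wh T_z)\subset\wh T_z$, which is (1).
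In that case
\[
(0,Y)''=(-Y,\dot Y)'=(\tau_zY-2\dot Y,\ \ddot Y+R_zY).
\]
So the members of a normal frame satisfy $\dot Y=\frac12\tau_zY$, whence
$\ddot Y=(\frac12\dot\tau_z+\frac14\tau_z^2)Y$. This proves (2), and the last
claim follows from Lemma \ref{lem-normal} (1).
\end{proof}

\section{The subadjoint case}

\subsection{Subadjoint varieties}
Let $\s$ be a complex simple Lie algebra which is not of type $A_n$ or $C_n$.
Fix a system of simple roots with highest root $\tilde\alpha$. We recall some
standard facts, see \cite[Section 3.2]{book}. The eigenspaces of the coroot
$H=\tilde\alpha^\vee$ form the contact grading $\s=\s_{-2}\oplus\dots\oplus\s_2$.
One simple root $\alpha$ has degree $1$, and it is long. The other simple roots
have degree $0$, and are the simple roots of the semisimple part $\s_0^{ss}$ of
$\s_0$. The $\s_0$-module $W:=\s_1$ is faithful and irreducible, with lowest
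weight vector $z_0\in\s_\alpha$. Choosing a basis $e$ of $\s_2$, we get a
symplectic form $b$ on $W$ by $[x,y]=b(x,y)e$. It satisfies
\begin{equation}\label{csp}
b(Ax,y)+b(x,Ay)=\nu(A)\,b(x,y)\qquad(A\in\s_0),
\end{equation}
where $\nu$ is a character of $\s_0$.

The \emph{subadjoint variety} of type $\s$ is the closed orbit $Z\subset\bP W$,
which is the orbit of $[z_0]$. (In \cite{CN}, $\s_{-1}$ is used, which gives the
same projective variety.) It is connected and spans $W$.

Since $\alpha$ is long, each root $\mu\neq\pm\alpha$ satisfies
\begin{equation}\label{long}
\mu(\alpha^\vee)\in\{-1,0,1\},\qquad
\mu(\alpha^\vee)=\pm1\iff\mu\mp\alpha\text{ is a root}.
\end{equation}
Moreover, $\tilde\alpha(\alpha^\vee)=1$. This gives the following well known
fact.

\begin{lem}\label{lem-leg}
Each $\wh T_z$ is Lagrangian for $b$, and $\wh T_z\cap\wh T_y=0$ for general
$z,y\in\wh Z$.
\end{lem}
\begin{proof}
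The eigenvalues of $\alpha^\vee$ on $W$ lie in $\{2,1,0,-1\}$, and $b$ pairs the
eigenspaces for $j$ and $1-j$. By \eqref{long}, $\wh T_{z_0}=[\s_0,z_0]$ is the
sum of the eigenspaces for $2$ and $1$, so it is Lagrangian. A highest weight
vector $y\in\wh Z$ has weight $\tilde\alpha-\alpha$, hence eigenvalue $-1$. So
only the eigenvalues $-1$ and $0$ occur in $\wh T_y=[\s_0,y]$, and
$\wh T_{z_0}\cap\wh T_y=0$. Transversality is a Zariski open condition.
\end{proof}

View $Z$ as a flag variety of the simply connected group with Lie algebra
$\s_0^{ss}$. The stabilizer $P$ of $[z_0]$ contains the negative Borel subgroup.
We need the following part of the Bott--Borel--Weil theorem \cite{Bott}, for the
bundle induced by an irreducible $P$-module of highest weight $\lambda$.
\begin{itemize}
\item If $\lambda$ is dominant, the global sections form the irreducible
$\s_0^{ss}$-module of highest weight $\lambda$.
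\item If $\lambda(\beta^\vee)\geq-1$ for all simple roots $\beta$ of $\s_0^{ss}$,
there is no higher cohomology. (Either $\lambda$ is dominant or $\lambda+\rho$
is singular.)
\end{itemize}
Let $\wh T\subset Z\times W$ be the bundle with fibers $\wh T_z$. Twists refer to
the hyperplane bundle $\cO(1)$ of $\bP W$. The first two parts of the next lemma
are standard.

\begin{lem}\label{lem-bott}
For a subadjoint variety $Z\subset\bP W$ we have:
\begin{enumerate}
\item $H^0(Z,\cO(1))=W^*$ and $\g=\s_0$.
\item The natural map $W^*\otimes\g\to H^0(Z,TZ(1))$ is surjective.
\item If $\s$ is not of type $B_3$, then $H^1(Z,\wh T\otimes\wh T(1))=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{long}, the weights of $T_{[z_0]}Z$ form the set $\Gamma$ of roots
$\gamma$ of $\s_0$ with $\gamma(\alpha^\vee)=-1$. The simple roots in $\Gamma$
are the neighbors of $\alpha$ in the Dynkin diagram, and the other simple roots
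of $\s_0$ belong to the Levi factor of $P$. Again by \eqref{long}, the sum of two
elements of $\Gamma$ is neither a root nor zero. Hence
\begin{equation}\label{pos}
\gamma(\beta^\vee)\geq0\qquad\text{for all }\beta,\gamma\in\Gamma.
\end{equation}
It also follows that the nilradical of $P$ acts trivially on $T_{[z_0]}Z$, and
that an element of $\Gamma$ which is highest for the Levi factor is highest for
$\s_0^{ss}$. Every simple ideal of $\s_0^{ss}$ contains a neighbor of $\alpha$.
So $TZ=\bigoplus_iS_i$, with one irreducible summand for each simple ideal,
whose highest weight is the highest root of that ideal.

(1) The bundle $\cO(1)$ has weight $-\alpha$, the highest weight of $W^*$. This
gives the first claim. Likewise $H^0(Z,TZ)=\s_0^{ss}$. The kernel of
$\g\to H^0(Z,TZ)$ consists of the scalars, so $\g=\s_0$.

(2) Each module $H^0(Z,S_i(1))$ is irreducible. The tensor product of $W^*$ with
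the $i$th ideal maps to it non-trivially, hence onto it.

(3) The weights of $\wh T_{z_0}$ are $\alpha+\gamma$ with
$\gamma\in\Gamma\cup\{0\}$. So the highest weight of any composition factor of
$\wh T\otimes\wh T(1)$ has the form
\[
\lambda=\alpha+\gamma_1+\gamma_2,\qquad\gamma_1,\gamma_2\in\Gamma\cup\{0\}.
\]
It is dominant for the Levi factor. Unless $\s$ is $B_3$ or $G_2$, each neighbor
$\beta$ of $\alpha$ is long, and \eqref{pos} gives
$\lambda(\beta^\vee)\geq\alpha(\beta^\vee)=-1$. So no composition factor has
higher cohomology.

For $G_2$, $Z$ is the twisted cubic in $\bP S^3\bC^2$ and
$\wh T_{\ell^3}=\ell^2\cdot\bC^2$. Thus $\wh T\cong\cO_{\bP^1}(-2)^{\oplus2}$ and
$\wh T\otimes\wh T(1)\cong\cO_{\bP^1}(-1)^{\oplus4}$, which has no cohomology.
\end{proof}

\subsection{The Spencer map}
The Spencer map $\partial:W^*\otimes\g\to\Lambda^2W^*\otimes W$ is defined by
$\partial\psi(x,y)=\psi(x)y-\psi(y)x$. Adding $\psi$ to a $G$-connection adds
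$\partial\psi$ to its torsion.

Choose $\bar e\in\s_{-2}$ with $[e,\bar e]=H$. For $X\in W$, define
$\psi_X\in W^*\otimes\g$ by $\psi_X(y):=-[[\bar e,X],y]$. These maps and their
properties are familiar from the theory of special symplectic connections
\cite{CaS}.

\begin{lem}\label{lem-spencer}
The map $\partial$ is injective. For $X,y\in W$ and $z\in\wh Z$ we have
\begin{equation}\label{psi}
\partial\psi_X=b\otimes X,\qquad\psi_z(y)z=b(y,z)z,\qquad\psi_y(z)z=2b(y,z)z.
\end{equation}
\end{lem}
\begin{proof}
If $\partial\psi=0$ and $z,y\in\wh Z$, then $\psi(z)y=\psi(y)z$ lies in
$\wh T_z\cap\wh T_y$. By Lemma \ref{lem-leg} it vanishes for general $z,y$, hence
for all $z,y\in\wh Z$. As $\wh Z$ spans $W$, we get $\psi=0$.

For $x,y\in W$, the Jacobi identity gives
\begin{gather*}
\partial\psi_X(x,y)=-[[\bar e,X],[x,y]]=b(x,y)[H,X]=b(x,y)X,\\
\psi_y(x)-\psi_x(y)=-[\bar e,[y,x]]=b(y,x)H.
\end{gather*}
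The element $\psi_{z_0}(z_0)$ has weight $2\alpha-\tilde\alpha$, which takes the
value $3$ on $\alpha^\vee$. So it is zero, and by equivariance $\psi_z(z)=0$ for
all $z\in\wh Z$. Now the first line gives
$\psi_z(y)z=\partial\psi_z(y,z)=b(y,z)z$, and the second gives the last identity.
\end{proof}

\begin{thm}\label{thm-xi}
Let $Z$ be a subadjoint variety which is not of type $B_3$. Then every
$\phi\in\Xi_Z$ equals $\partial\psi$ for some $\psi\in W^*\otimes\g$ such that
$\psi(z)z\in\bC z$ for all $z\in\wh Z$.
\end{thm}
\begin{proof}
Let $\mathcal N$ be the quotient bundle $W/\wh T$. By Lemma \ref{lem-leg}, $b$
identifies $\mathcal N^*$ with $\wh T$, so there is an exact sequence
\[
0\to\wh T\otimes\wh T(1)\to\Hom(\mathcal N,W)(1)\to\End(\mathcal N)(1)\to0.
\]
Since $\phi(z,\cdot)$ preserves $\wh T_z$ and is linear in $z$, it defines a
section of $\End(\mathcal N)(1)$. By Lemma \ref{lem-bott} (3), this lifts to a
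section $\sigma$ of $\Hom(\mathcal N,W)(1)\subset\End(W)(1)$. By Lemma
\ref{lem-bott} (1), $\sigma$ is a bilinear map $W\times W\to W$. By construction,
\[
\sigma(z,\wh T_z)=0\quad\text{and}\quad\sigma(z,x)-\phi(z,x)\in\wh T_z
\qquad(0\neq z\in\wh Z,\ x\in W).
\]
By the second property and \eqref{aut}, $\eta(x)y:=\sigma(y,x)-\phi(y,x)$ defines
an element $\eta\in W^*\otimes\g$. It satisfies $\eta(z)z=0$ for $z\in\wh Z$, and
\[
\partial\eta(x,y)=2\phi(x,y)-\bigl(\sigma(x,y)-\sigma(y,x)\bigr).
\]
Write any scalar component of $\sigma(x,y)$ as $b(Ax,y)$ with $A\in\End(W)$. The
first property says that $Az\in\wh T_z^\perp=\wh T_z$, so $A\in\g=\s_0$. By
\eqref{csp}, $b(Ax,y)-b(Ay,x)=\nu(A)b(x,y)$. Consequently
$\sigma(x,y)-\sigma(y,x)=b(x,y)X$ for some $X\in W$. In view of \eqref{psi},
$\psi:=\frac12(\eta+\psi_X)$ has both required properties.
\end{proof}

\subsection{Torsion-free connections and the cubic torsion}
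A cone structure is \emph{of subadjoint type} $\s$ if it is $Z$-isotrivial for
the subadjoint variety of type $\s$. The \emph{canonical connection} of
\cite{CS} is the unique $G$-connection whose torsion lies in a certain linear
complement to the image of $\partial$. The choice of complement will not matter,
since a torsion-free $G$-connection is canonical for every choice.

\begin{thm}\label{thm-main}
Let $\cC\subset\bP TM$ be a cone structure of subadjoint type $\s$.
\begin{enumerate}
\item Every conic connection on $\cC$ is locally of the form $\cF^\nabla$ for a
$G$-connection $\nabla$.
\item Suppose that $\s\neq B_3$. Then $\cC$ has a characteristic conic connection
$\cF$ if and only if it has a torsion-free $G$-connection $\nabla$. In that case
$\nabla$ is the canonical connection and $\cF=\cF^\nabla$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We follow \cite{HL}. A local section of the $G$-structure identifies $\cC$
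with $U\times Z$. A conic connection is then the graph of a bundle map
$\cO(-1)\to TZ$, that is, it is given by a map $U\to H^0(Z,TZ(1))$. If $\nabla$
has connection form $\psi:U\to W^*\otimes\g$, then $\cF^\nabla$ corresponds to
$z\mapsto-\psi(z)z\bmod z$. So it suffices to apply a linear right inverse of the
map in Lemma \ref{lem-bott} (2).

(2) If $\nabla$ is torsion-free, then $\cF^\nabla$ is characteristic by Theorem
\ref{thm-jacobi}. Conversely, let $\cF$ be characteristic and write it locally
as $\cF^\nabla$. By Theorems \ref{thm-jacobi} and \ref{thm-xi}, the torsion of
$\nabla$ is $\partial\psi$ with $\psi(z)z\in\bC z$ on $\wh Z$. Here $\psi$ is
holomorphic because $\partial$ is injective. So $\nabla-\psi$ is torsion-free,
and it still induces $\cF$ by the description in (1). Injectivity of $\partial$
also shows that an open set carries at most one torsion-free $G$-connection.
Hence these local connections patch together, and the result is the canonical
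connection.
\end{proof}

Recall that $\cC$ is \emph{locally flat} if it is constant in suitable
coordinates around each point.

\begin{thm}\label{thm-cubic}
On a cone structure of subadjoint type $\s\neq B_3$, every characteristic conic
connection has vanishing cubic torsion. For every subadjoint type there is a
cone structure which is not locally flat and has a characteristic conic
connection with vanishing cubic torsion.
\end{thm}
\begin{proof}
By Theorem \ref{thm-main}, the first claim follows if we show, for any type, that
$\cF^\nabla$ has vanishing cubic torsion whenever $\nabla$ is torsion-free. Let
$0\neq z\in\wh Z$ and $u\in\wh T_z$. For $A\in\g$ we have
$Az\in\wh T_z\subset z^\perp$. Also $Au\in z^\perp$, since
$b(Au,z)=\nu(A)b(u,z)-b(u,Az)=0$. So the Bianchi identity
\[
R(z,u)x=-R(u,x)z-R(x,z)u
\]
shows that $R(z,u)$ maps all of $W$ into $z^\perp$. For $x\in z^\perp$,
\eqref{csp} now gives $b(R(z,u)z,x)=-b(z,R(z,u)x)=0$. Thus $R(z,u)z\in\bC z$. This
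means that $R_z=0$, and Theorem \ref{thm-jacobi} applies.

For the second claim, let $A\in\s_0^{ss}$ be the coroot of a neighbor of $\alpha$.
Then $\nu(A)=0$ and $Az_0=az_0$ with $a\neq0$. For $x$ near $0\in W$, put
\[
n=1+b(x,Ax),\qquad\kappa=\frac{b(x,dx)}{n},\qquad\theta=dx-\kappa\,Ax.
\]
The $W$-valued form $\theta$ is a coframe near $0$, so
$\wh\cC:=\theta^{-1}(\wh Z)$ defines a cone structure of type $\s$. Since
$dn(u)=2b(u,Ax)$, we get
\begin{align*}
d\kappa(u,y)&=\tfrac2n\bigl(b(u,y)-b(u,Ax)\kappa(y)+b(y,Ax)\kappa(u)\bigr)
=\tfrac2n\,b(\theta(u),\theta(y)),\\
d\theta&=-d\kappa\,Ax+\kappa\wedge A\theta.
\end{align*}
Consider the $G$-connection whose connection form in this coframe is
\[
\omega=-\kappa A+\tfrac2n\,\psi_{Ax}(\theta).
\]
By \eqref{psi}, $\omega\wedge\theta=-\kappa\wedge A\theta+d\kappa\,Ax=-d\theta$,
so it is torsion-free. Its conic connection is therefore characteristic, with
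vanishing cubic torsion. Since $\omega$ vanishes at $0$, the curvature there is
\[
R(u,y)=d\omega(u,y)=-2b(u,y)A+2\psi_{Au}(y)-2\psi_{Ay}(u).
\]
Using \eqref{psi} and $b(Ay,z_0)=a\,b(z_0,y)$, we find
\[
R(z_0,y)z_0=(-2a-2a-4a)\,b(z_0,y)z_0,
\]
which is non-zero for suitable $y$. A locally flat cone structure has a flat
torsion-free $G$-connection near each point. Torsion-free $G$-connections are
unique by Lemma \ref{lem-spencer}, so $\cC$ is not locally flat.
\end{proof}

\begin{rem}
Liu's classification \cite[Theorem C]{Liu} shows that Theorem \ref{thm-xi} fails
in type $B_3$. The following example shows that Theorem \ref{thm-main} (2) fails
as well. In this type $W=\bC^2\otimes\bC^3$ and
$\g=\mathfrak{gl}_2\oplus\mathfrak{so}_3$. The cone $\wh Z$ consists of the
tensors $z=u\otimes y$ with $y$ null, and
$\wh T_z=\bC^2\otimes y+u\otimes y^\perp$. Make $W$ into a nilpotent Lie algebra
by declaring $e_2\otimes\bC^3$ to be central and setting
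\[
[e_1\otimes x,e_1\otimes y]=e_2\otimes(x\times y).
\]
For null $y$ we have $y\times y^\perp\subset\bC y$, so this bracket lies in
$\Xi_Z$. On the corresponding Lie group, take the left invariant cone structure
defined by $Z$, and the connection for which left invariant fields are parallel.
Its torsion is minus the bracket, so its conic connection is characteristic.

If a torsion-free $G$-connection existed, the bracket would equal
$\partial\psi$ for some $\psi$. As $\partial$ is injective and equivariant,
$\psi$ would be $\mathfrak{so}_3$-invariant and of weight $-3$ for
$\operatorname{diag}(1,-1)\in\mathfrak{gl}_2$, like the bracket. But the
$\mathfrak{so}_3$-invariants in $W^*\otimes\g$ form a copy of $\bC^{2*}$, with
weights $\pm1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AD} J.~C. \'Alvarez Paiva and C.~E. Dur\'an,
\emph{Geometric invariants of fanning curves},
Adv. in Appl. Math. \textbf{42} (2009); arXiv:math/0502481.

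\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles},
Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem{CaS} M. Cahen and L.~J. Schwachh\"ofer,
\emph{Special symplectic connections},
J. Differential Geom. \textbf{83} (2009); arXiv:math/0402221.

\bibitem{CN} A. \v Cap and K. Neusser, \emph{Geometry of conic connections},
arXiv:2607.03604.

\bibitem{CS} A. \v Cap and T. Sala\v c,
\emph{Parabolic conformally symplectic structures I; definition and
distinguished connections}, Forum Math. \textbf{30} (2018); arXiv:1605.01161.

\bibitem{book} A. \v Cap and J. Slov\'ak,
\emph{Parabolic Geometries I: Background and General Theory},
Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{Gr} D.~A. Grossman,
\emph{Torsion-free path geometries and integrable second order ODE systems},
Selecta Math. (N.S.) \textbf{6} (2000), 399--442.

\bibitem{HL} J.-M. Hwang and Q. Li,
\emph{Characteristic conic connections and torsion-free principal connections},
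J. Math. Pures Appl. (2024).

\bibitem{HN} J.-M. Hwang and K. Neusser,
\emph{Cone structures and parabolic geometries},
Math. Ann. \textbf{383} (2022); arXiv:2010.14958.

\bibitem{JK} B. Jakubczyk and W. Kry\'nski,
\emph{Vector fields with distributions and invariants of ODEs},
J. Geom. Mech. \textbf{5} (2013), 85--129.

\bibitem{Liu} Y. Liu,
\emph{On isotrivial cone structures of highest weight type}, arXiv:2607.29140.

\bibitem{Me} S.~A. Merkulov,
\emph{Twistor theory, complex homogeneous manifolds and $G$-structures},
arXiv:dg-ga/9502006.

\bibitem{MS} S. Merkulov and L. Schwachh\"ofer,
\emph{Classification of irreducible holonomies of torsion-free affine
connections}, Ann. of Math. \textbf{150} (1999), 77--149.

\end{thebibliography}

\end{document}
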